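# Uniqueness of the Explicit Bethe Ansatz Solution for Bloch Electrons in a Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Bloch electrons with flux $P/Q$ per plaquette, Hatsugai, Kohmoto and Wu solved the Wiegmann–Zabrodin Bethe Ansatz equations at $E=0$. Their Bethe roots are roots of unity. We prove that for all sufficiently large $Q$, and all $P$, this is the only solution in cyclotomic numbers. In every other mid-band state, all but a vanishing fraction of the Bethe roots have degree greater than $Q/(\log Q)^{18}$ over the field generated by all roots of unity. Every nonzero energy at a rational Bloch momentum has degree at least $(\log Q)^{1/2-o(1)}$ over the same field.

## I. INTRODUCTION

An electron on a square lattice in a magnetic field has a spectrum governed by arithmetic. At flux $\phi=P/Q$ per plaquette there are $Q$ bands, and the spectra for all fluxes form the Hofstadter butterfly. Wiegmann and Zabrodin [1] used the quantum group $U_q(sl_2)$ to represent one state in each band by a polynomial, whose roots obey Bethe Ansatz equations.

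Hatsugai, Kohmoto and Wu [2] solved these equations at $E=0$. The roots form geometric progressions of roots of unity, and the wave function becomes a product of sines. For the other bands their results were numerical.

The Bethe Ansatz was extended to general momenta by Faddeev and Kashaev [3]. Abanov, Talstra and Wiegmann [4] proposed a string hypothesis for the incommensurate limit. Krasovsky [5] and Hoshi and Hatsugai [6] studied the limit $\phi=1/Q\to0$, and the sine products at $E=0$ later gave bounds on the central gaps [7]. These works leave open whether any other band has an exact solution like the one in Ref. [2].

Here we answer this question for all large $Q$. We allow roots of unity of arbitrary order, and algebraic functions of them of bounded degree. Even in this class the solution at $E=0$ is the only one, and we bound the degrees of all the others from below. Galois conjugation has been applied to Harper operators before [8], but we know of no earlier lower bound for these degrees.

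Several of our methods come from number theory. The passage from cyclotomic points to curves follows Dvornicich and Zannier [9]. The closest finiteness theorems concern cyclotomic eigenvalues of graphs [10]. The equidistribution argument is adapted from Bilu and Rumely [11]. The physical input is that the number of states above a gap with nonzero Hall conductance changes with the flux. We show that a small set of conjugate energies cannot follow this change.

Section II reviews the model. Section III recalls the explicit solution and states the two theorems. Section IV excludes energies of bounded degree, and Sec. V makes this quantitative. Section VI treats the Bethe roots. Technical derivations are in the Appendices.

## II. BLOCH ELECTRONS AND THE FUNCTIONAL BETHE ANSATZ

The Hamiltonian is
$$H=T_x+T_x^\dagger+T_y+T_y^\dagger,\qquad T_yT_x=\zeta\, T_xT_y,\qquad \zeta=e^{2\pi i\phi},$$
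with $T_x,T_y$ unitary. Its spectrum $\Sigma(\zeta)\subset[-4,4]$ is symmetric under $E\to-E$. The butterfly is $\mathcal B=\{(\zeta,E):E\in\Sigma(\zeta)\}$. The density of states $\nu_\phi$ is weakly continuous in $\phi$, since its moments are trigonometric polynomials. The transfer matrices in the Landau gauge are
$$M_k(\zeta,E,\theta)=\prod_{n=k}^{1}\begin{pmatrix}E-2\cos2\pi(\theta+n\phi)&-1\\1&0\end{pmatrix}.$$

Let $\phi=P/Q$ in lowest terms, $Q\ge2$, and $q=e^{i\pi\phi}$. The functional equation of Ref. [1] is
$$\mathcal H\Psi(z)\equiv\frac iz\left[A(z)\Psi(qz)-B(z)\Psi(z/q)\right]=E\Psi(z),\tag{2.1}$$
where $A(z)=1+qz^2$ and $B(z)=1+z^2/q$. For $\Psi=\sum_{n=0}^{Q-1}v_nz^n$ it reads
$$(Jv)_n\equiv b_nv_{n-1}+b_{n+1}v_{n+1}=Ev_n,\qquad b_n=i(q^n-q^{-n}).\tag{2.2}$$
The $Q\times Q$ Jacobi matrix $J$ has simple, symmetric spectrum. Its eigenvalues are the mid-band energies. We normalize $v_0=1$ and call $\Psi$ a *Bethe polynomial*. Its zeros $z_1,\dots,z_{Q-1}$, counted with multiplicity, are the *Bethe roots*.

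We use four known facts.

**(a)** Put $\Delta(E)=\det(E-J)$, a polynomial over $\mathbb Z[\zeta]$. Then $\operatorname{tr}M_Q=\Delta(E)-2\cos2\pi Q\theta$. The energies at momentum $(k_x,k_y)$ are the roots of $\Delta(E)=2\cos Qk_x+2\cos Qk_y$, and $\Sigma(\zeta)=\{E\in\mathbb C:\Delta(E)\in[-4,4]\}$ [5,7,12].

**(b)** The set $\mathcal B$ is compact [13].

**(c)** For irrational $\phi$ and $E\in\Sigma(\zeta)$, we have $k^{-1}\log\max_\theta\|M_k\|\to0$ [14]. By the Thouless formula [13], the logarithmic potential of $\nu_\phi$ then vanishes on $\Sigma(\zeta)$. Hence every probability measure $\mu$ on $\Sigma(\zeta)$ satisfies
$$\mathcal E(\mu)\equiv\iint\log|x-y|\,d\mu(x)\,d\mu(y)\le0,$$
with equality only for $\mu=\nu_\phi$ [15].

**(d)** Let $S(E)$ be the area of $\{2\cos x+2\cos p\ge E\}$ in $[-\pi,\pi]^2$, and let $K\subset(0,4)$ be compact. As $\phi\to0^+$, the distance from $S(E)/(4\pi^2\phi)$ to $\mathbb Z+\frac12$ tends to zero, uniformly for $E\in K\cap\Sigma(\zeta)$. This is the rigorous Bohr–Sommerfeld rule for Harper's operator [16].

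We also need the elementary bound
$$|E|\le4-\tfrac13|1-\zeta|\qquad\text{on }\mathcal B.\tag{2.3}$$
To prove it, put $X=1-T_x$ and $Y=1-T_y$. For a unit vector $u$ let $e=\langle u,(4-H)u\rangle=\|Xu\|^2+\|Yu\|^2$. Since $X,Y$ are normal, $|\langle u,[X,Y]u\rangle|\le e$. Also $[X,Y]=(1-\zeta)T_xT_y$, and
$$\operatorname{Re}\langle u,T_xT_yu\rangle=1-\tfrac12\|T_yu-T_x^\dagger u\|^2\ge1-e.$$
Thus $|1-\zeta|(1-e)\le e$, which gives (2.3).

## III. THE EXPLICIT SOLUTION AND CYCLOTOMIC NUMBERS

Zero is a mid-band energy exactly when $Q$ is odd. Following Ref. [2], set $E=0$ in (2.1) and substitute $z=w,q^2w,\dots,q^{Q-3}w$ for both solutions of $w^2=-q$. This yields all $Q-1$ roots:
$$\Psi(z)=\prod_{m=1}^{(Q-1)/2}\left(1+q^{1-4m}z^2\right).\tag{3.1}$$

Let $\mathbb Q^{\rm ab}$ be the field generated by all roots of unity. Its elements are the *cyclotomic numbers*, and it contains the sines and cosines of all rational multiples of $\pi$. For an algebraic number $\alpha$ put
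$$d(\alpha)=[\mathbb Q^{\rm ab}(\alpha):\mathbb Q^{\rm ab}].$$
We use two theorems about this field.

**(e)** Let $\eta>0$ and $X\ge1$. A cyclotomic integer whose conjugates all have modulus at most $X$ is a sum of at most $C_\eta X^{2+\eta}$ roots of unity (Loxton [17]).

**(f)** If $\alpha\ne0$ is not a root of unity, its absolute logarithmic height satisfies $h(\alpha)\ge c\,d(\alpha)^{-1}(\log2d(\alpha))^{-13}$, with $c>0$ absolute (Amoroso and Zannier [18]).

Call $(\zeta,E)$ *admissible* if $\zeta$ is a root of unity, $E$ is an algebraic integer, and $(\sigma\zeta,\sigma E)\in\mathcal B$ for every automorphism $\sigma$ of $\overline{\mathbb Q}$. By (a), every energy at rational flux with $k_x,k_y\in\pi\mathbb Q$ gives an admissible pair. This includes all mid-band energies and all band edges.

Fix $0<\varepsilon<1/2$. Our results are the following.

**Theorem 1.** *If $(\zeta,E)$ is admissible, $E\ne0$, and $\zeta$ has order $Q\ge Q_0(\varepsilon)$, then*
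$$d(E)>(\log Q)^{1/2-\varepsilon}.\tag{3.2}$$

**Theorem 2.** *Let $Q\ge Q_1(\varepsilon)$ and let $P$ be coprime to $Q$. Then each Bethe polynomial either equals (3.1), with $Q$ odd, or satisfies*
$$d(z_m)>\frac{Q}{(\log Q)^{18}}\tag{3.3}$$
*for all but at most $5Q(\log Q)^{-1/2+\varepsilon}$ of its roots.*

In particular, for large $Q$, a solution with a cyclotomic energy, or with any fixed positive fraction of cyclotomic roots, must be (3.1). Adjoining a bounded number of radicals of bounded index gives no further solutions.

Some threshold is necessary. At $\phi=1/5$, the polynomial $(1-z^2)(1+z+z^2)$ solves (2.1) with $E=-2\sin(\pi/5)$. Our proof uses compactness and does not give numerical values of $Q_0$ and $Q_1$.

## IV. ENERGIES OF BOUNDED DEGREE

### A. Algebraic curves in the butterfly

Let $f(x,Y)$ be monic of degree $d$ in $Y$, with coefficients that are Laurent polynomials in $x$ over the cyclotomic integers. Write $f^\tau$ for its Galois conjugates.

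**Lemma 1.** *Suppose that for some integer $N\ge1$, all $\tau$ and all $|x|=1$, every root of $f^\tau(x,\cdot)$ lies in $\Sigma(x^{2N})$. Then $f(x,0)\equiv0$.*

*Proof.* We first examine zero flux. The polynomial $f^\tau(e^{it},Y)$ has only real roots. By Rellich's theorem [19] they can be labeled as analytic functions $E_j(t)$ near $t=0$.

The values $E_j(0)=\pm4$ are impossible, because (2.3) gives $|E_j(t)|\le4-c|t|$ on both sides of $t=0$. The values $0<|E_j(0)|<4$ are also impossible. In that case $S(|E_j(t)|)/(4\pi^2\phi)$, with $\phi=Nt/\pi$, would tend continuously to infinity as $t\to0^+$. It would pass through integers, contrary to (d).

Hence $E_j(t)=O(t)$ for all $j$, and the coefficient of $Y^{d-k}$ in $f$ is divisible by $(x-1)^k$. We may write
$$f(x,(x-1)Z)=(x-1)^dg(x,Z),\tag{4.1}$$
where $g$ is monic in $Z$ and has integral coefficients. The roots of $g^\tau(1,Z)$ are the numbers $-iE_j'(0)$. So if $\beta_1,\dots,\beta_d$ are the roots of $g(1,Z)$, the $i\beta_j$ are algebraic integers in some totally real Galois field $K$.

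By Chebotarev's theorem, infinitely many primes $\ell\equiv3\pmod4$ split completely in $K$. Take such a prime with $\ell>4N$. Put $x=e^{2\pi i/\ell}$ and $q=x^N$, so that the flux has denominator $\ell$. Let $Z_0$ be a root of $g(x,Z)$ and put $E=(x-1)Z_0$. The pair $(q^2,E)$ is admissible.

The matrix $J'=J/(x-1)$ has algebraic integer entries, and
$$\Delta(E)=(x-1)^\ell\det(Z_0-J').\tag{4.2}$$
Since $\ell$ divides $(x-1)^{\ell-1}$, the number $\Delta(E)/\ell$ is an algebraic integer. By (a), all its conjugates have modulus at most $4/\ell<1$. It therefore vanishes, and $\det(Z_0-J')=0$.

Now reduce modulo a maximal ideal above $\ell$ in the ring of all algebraic integers. The squared off-diagonal entries of $J'$ become
$$-4N^2n^2\equiv4N^2n(\ell-n).$$
The Sylvester–Kac matrix has zero diagonal, off-diagonal products $n(\ell-n)$, and eigenvalues $\ell-1,\ell-3,\dots,1-\ell$ [20]. These represent every residue once, so
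$$\det(Z-J')\equiv Z^\ell-Z.\tag{4.3}$$
Thus the residue of $Z_0$ lies in $\mathbb F_\ell$.

On the other hand, $g(1,Z_0)\equiv0$, so $Z_0\equiv\beta_j$ for some $j$. Since $\ell$ splits in $K$, the residue of $iZ_0$ also lies in $\mathbb F_\ell$. But $-1$ is not a square in $\mathbb F_\ell$, so $Z_0\equiv0$.

By (4.3), exactly one eigenvalue of $J'$ reduces to zero, and the solution (3.1) shows that this eigenvalue is $0$ itself. Hence $Z_0=0$. We have shown that $f(x,0)=0$ for infinitely many $x$. ∎

### B. From bounded degree to a curve

**Lemma 2.** *For each $d$, the order of $\zeta$ is bounded over the admissible pairs with $E\ne0$ and $d(E)=d$.*

*Proof.* Suppose there is a sequence of such pairs with $Q\to\infty$. The coefficients of the minimal polynomial of $E$ over $\mathbb Q^{\rm ab}$ are cyclotomic integers, with conjugates bounded by $5^d$. By (e), along a subsequence this polynomial is $F(\xi;Y)$. Here $F$ is a fixed integer polynomial, monic in $Y$, and $\xi=(\zeta,\xi_1,\dots,\xi_T)$ is a varying tuple of roots of unity.

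Pass to a diagonal subsequence along which the order of each monomial $\xi^m$, $m\in\mathbb Z^{T+1}$, is either bounded or tends to infinity. The exponents of the first kind form a saturated subgroup. After an invertible monomial change of variables and a further subsequence, we have $\xi=(\omega,\eta)$ with $\omega$ fixed, while every nontrivial monomial in $\eta=(\eta_1,\dots,\eta_r)$ has order tending to infinity. Now $\zeta=\zeta(\omega,\eta)$ is a monomial that involves $\eta$ nontrivially.

For a root of unity $\theta$, the sum of its distinct conjugates over $\mathbb Q(\omega)$ has modulus at most one. Indeed, Möbius inversion writes it in terms of complete geometric sums, and at most one single term survives. Weyl's criterion now shows that the conjugates of $\eta$ over $\mathbb Q(\omega)$ become equidistributed in the unit torus. The same holds after applying any automorphism $\tau$. By (b), for every $y$ in that torus, all roots of $F(\tau\omega,y;Y)$ lie in $\Sigma(\zeta(\tau\omega,y))$.

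Since $E\ne0$, we have $F(\omega,y;0)\not\equiv0$. Choose a torsion point $y_0$ with $\zeta(\omega,y_0)=1$. Choose a vector $n$ of even integers so that $y=y_0x^n$ gives $\zeta=x^{2N}$ with $N\ge1$, and sends the distinct monomials of $F(\omega,y;0)$ to distinct powers of $x$. Then $f(x,Y)=F(\omega,y_0x^n;Y)$ contradicts Lemma 1. ∎

## V. THE DEGREE OF THE ENERGY FOR $E\ne0$

We now prove Theorem 1. Suppose it fails along a sequence with $Q\to\infty$, so that
$$d=d(E)\le(\log Q)^{1/2-\varepsilon}.\tag{5.1}$$
By Lemma 2, $d\to\infty$. Let $E_1,\dots,E_d$ be the conjugates of $E$ over $\mathbb Q^{\rm ab}$. We count the conjugates above a gap in two ways.

### A. A formula for the count

At $\phi=1/3$ we have $\Delta=E^3-6E$, so $[1,\frac32]$ lies in a gap. By (b), this persists on an interval $I_0$ around $1/3$. On $I_0$ define
$$\kappa(\phi)=\nu_\phi([\tfrac32,4]).$$
This function is continuous and $\kappa(1/3)=1/3$, so we may assume $0<\kappa<1$. At a flux with denominator $Q'$ it is a multiple of $1/Q'$, the weight of one band. Comparing coprime denominators shows that $\kappa$ is constant on no subinterval.

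Let $\chi$ be continuous, equal to $0$ on $[-4,1]$ and to $1$ on $[\frac32,4]$. By the Bernstein–Walsh theorem [15], polynomials approximate $\chi$ exponentially well on these two intervals. So there is a polynomial $\chi_m$ of degree at most $m\le C_0\log d$ with error at most $1/(4d)$ there. Here $C_0$ is absolute. The coefficients of $\chi_m$ are at most $e^{O(m)}$, since it is bounded on $[-1,1]$.

Let $D_k(\zeta,E)\in\mathbb Z[\zeta^{\pm1},E]$ be the upper left entry of $M_k(\zeta,E,0)$. It is monic of degree $k$ in $E$. Appendix A shows that for each $\eta>0$ there are an integer $r\ge1$ and a constant $C$ such that
$$g_k\equiv(1-\zeta^r)^{\lceil\eta k\rceil}D_k\quad\text{satisfies}\quad|g_k|\le Ce^{2\eta k}\ \text{ on }\mathcal B.\tag{5.2}$$

The traces $\sum_jg_k(\zeta,E_j)$ are cyclotomic integers with conjugates bounded by $Cde^{2\eta k}$. By (e),
$$\sum_{j=1}^dg_k(\zeta,E_j)=\sum_l\xi_{kl},\qquad0\le k\le m,$$
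where the $\xi_{kl}$ are roots of unity. Their total number is $T=O(d^{(2+\eta)(1+2\eta C_0)}\log d)$. By (5.1), we can fix $\eta$ so small that
$$T\le(\log Q)^{1-\varepsilon}\tag{5.3}$$
for large $Q$. We then fix a closed interval $I\subset I_0$ of positive length that contains no multiple of $1/r$.

For $\phi\in I$, expand $\chi_m=\sum_{k\le m}u_k(\phi)\,g_k(e^{2\pi i\phi},\cdot)$. The matrix expressing the $g_k$ in powers of $E$ is triangular. Its entries and their $\phi$-derivatives are at most $e^{O(m)}$ in modulus, and its diagonal entries are at least $e^{-O(m)}$ in modulus. Cramer's rule gives $|u_k|,|u_k'|\le e^{O(m^2)}$.

Let $N$ be a common multiple of $Q$ and of the orders of the $\xi_{kl}$, such that $\prod_j(Y-E_j)$ has coefficients in $\mathbb Q(e^{2\pi i/N})$. Each unit $a$ modulo $N$ defines an automorphism of this field. It sends the flux to $\phi_a=aP/Q\bmod1$, and the polynomial to one with a root set $S_a\subset\Sigma(\zeta^a)$.

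Let $n_a$ be the number of points of $S_a$ in $[\frac32,4]$. Summing $\chi_m$ over $S_a$ gives
$$\Big|n_a-\sum_{k,l}u_k(\phi_a)\,\xi_{kl}^{\,a}\Big|\le\frac14\qquad(\phi_a\in I).\tag{5.4}$$

### B. The count follows the density of states

Let $\mu_a$ be the uniform probability measure on $S_a$, and choose the unit $a$ uniformly at random. Along a subsequence, the law of $(\phi_a,\mu_a)$ converges weakly to a law $\mathbb P$. Under $\mathbb P$ the flux is uniformly distributed, because the primitive $Q$-th roots of unity equidistribute. By (b), $\mu$ is almost surely supported on $\Sigma(e^{2\pi i\phi})$.

Let $\mathcal E_L$ be the functional $\mathcal E$ with its kernel replaced by $\max(\log|x-y|,-L)$. It is weakly continuous, and
$$\mathcal E_L(\mu_a)\ge\frac1{d^2}\log\prod_{\substack{x,y\in S_a\\x\ne y}}|x-y|-\frac Ld .$$
The first term has nonnegative average over $a$, because the discriminant is a nonzero algebraic integer. Passing to the limit and then letting $L\to\infty$ gives $\int\mathcal E(\mu)\,d\mathbb P\ge0$. By (c), $\mu=\nu_\phi$ almost surely.

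Integrating $\chi$ against $\mu_a$ and $\nu_{\phi_a}$, we conclude that, outside a fraction $o(1)$ of all units,
$$\frac{n_a}d=\kappa(\phi_a)+o(1)\qquad\text{whenever }\phi_a\in I.\tag{5.5}$$

### C. The count cannot change with the flux

Put $y=\frac14\log Q$, and call a prime *large* if it divides $Q$ and exceeds $y$. The number $w$ of large primes satisfies $w\le\log Q/\log y=o(y)$. Let $R$ be the product of the other primes dividing $N$. Then $\gcd(R,Q)\le\prod_{p\le y}p\le4^y<Q^{1/2}$.

Put $\delta=\exp[-(\log\log Q)^3]$. By Dirichlet's approximation theorem and (5.3), there is an integer
$$1\le s\le\lceil1/\delta\rceil^{T+1}<Q^{1/2}$$
such that $t=Rs$ satisfies
$$\|tP/Q\|\le\delta,\qquad|\xi_{kl}^{\,t}-1|\le2\pi\delta\quad\text{for all }k,l.$$
Here $\|\cdot\|$ is the distance to the nearest integer. Since $s<Q/\gcd(R,Q)$, the integer $Q$ does not divide $t$. After changing the sign of $t$ if necessary, the step $a\to a+t$ increases the flux by some $\beta$ with $0<\beta\le\delta$.

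Let $a$ be a unit. Then $a+jt$ is a unit unless a large prime $p$ divides it, and each such $p$ excludes at most one class of $j$ modulo $p$. So any $w+1$ consecutive values of $j$ include a unit.

Between two successive units of this progression with fluxes in $I$, the sum in (5.4) changes by at most $e^{O(m^2)}Ty\delta$. This tends to zero, since $m=O(\log\log Q)$. The two counts are integers, so they are equal. Therefore, for $j\ge0$,
$$n_{a+jt}=n_a\tag{5.6}$$
whenever $a$ and $a+jt$ are units and $[\phi_a,\phi_a+j\beta]\subset I$.

Choose interior points $\alpha_1<\alpha_2$ of $I$ with $\kappa(\alpha_1)\ne\kappa(\alpha_2)$, and put $j=\lfloor(\alpha_2-\alpha_1)/\beta\rfloor$. A fixed positive fraction of the units $a$ have $\phi_a$ in a given small neighborhood of $\alpha_1$. The fraction of units for which $a+jt$ is not a unit is at most $w/(y-1)=o(1)$.

Translation is injective, so we can choose such an $a$ for which $a+jt$ is a unit and both satisfy (5.5). If the neighborhood is small enough, (5.5) gives $n_{a+jt}\ne n_a$. This contradicts (5.6) and proves Theorem 1. ∎

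## VI. THE BETHE ROOTS FOR $E\ne0$

### A. Common roots of different bands

**Lemma 3.** *Any $k$ distinct Bethe polynomials with the same $q$ have at most $4Q/k$ common roots, counted with multiplicity.*

*Proof.* First, no Bethe polynomial vanishes at both $w$ and $qw$. Otherwise (2.1) propagates the zeros to $w/q,w/q^2,\dots$. This either produces $Q$ distinct zeros or reaches a zero $w_0$ with $B(w_0)=0$. In the second case $A(q^nw_0)=1-\zeta^{n+1}\ne0$ for $0\le n\le Q-2$, so (2.1) produces the zeros $w_0,qw_0,\dots,q^{Q-1}w_0$. Both cases contradict $\deg\Psi<Q$.

Next, $w$ and $q^lw$ cannot both be common roots of $\Psi_1,\dots,\Psi_k$ when $2\le l<k$. If they were, the nonzero vectors $(\Psi_i(q^nw))_{n=1}^{l-1}$ would be eigenvectors of one $(l-1)\times(l-1)$ matrix with $k$ different eigenvalues.

Let $V(z)=(\Psi_1(z),\dots,\Psi_k(z))$, and let $W(z)$ be the determinant with rows $V(q^jz)$, $0\le j<k$. Its degree is less than $kQ$. It is nonzero, because a basis of the span of the $\Psi_i$ with distinct degrees $n_i<Q$ gives the Vandermonde leading coefficient $\det(q^{jn_i})$.

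Let $w$ be a common root of multiplicity $\mu$. Fix $j$, and put $s_j=\min(j,k-1-j)$ and $y=q^jz$. For $0\le t\le s_j$, the vector
$$\mathcal H^tV(y)=(E_i^t\Psi_i(y))_i$$
vanishes to order at least $\mu$ at $y=w$. It is a combination of the rows $V(q^ly)$ with $|l|\le t$. Up to monomials, the coefficients of the two extreme rows are
$$\prod_{l=0}^{t-1}A(q^ly)\qquad\text{and}\qquad\prod_{l=0}^{t-1}B(q^{-l}y).$$

If $A(q^lw)=B(q^{-l'}w)=0$ with $0\le l,l'<s_j$, then $\zeta^{l+l'+1}=1$. This is impossible because $l+l'+1<k\le Q$. So one of the two products is nonzero at $w$ for every $t\le s_j$. Triangular row operations, invertible near $w$, thus give $s_j+1$ rows that vanish to order $\mu$. Hence $W$ vanishes to order at least $(s_j+1)\mu$ at $q^{-j}w$.

These points are distinct for distinct pairs $(j,w)$, by the first two paragraphs. Since $\sum_j(s_j+1)\ge k^2/4$, the lemma follows. ∎

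### B. Degrees of the roots

Let $\Psi$ be a Bethe polynomial with $E\ne0$. Its conjugates over $\mathbb Q^{\rm ab}$ are $d(E)$ distinct Bethe polynomials with the same $q$. A cyclotomic root of $\Psi$ is a root of all of them, with the same multiplicity. By Lemma 3 and Theorem 1, the number of cyclotomic roots is at most
$$4Q/d(E)\le4Q(\log Q)^{-1/2+\varepsilon}.\tag{6.1}$$

Appendix B shows that every Bethe polynomial satisfies
$$\sum_{m=1}^{Q-1}h(z_m)\le C(\log Q)^4,\tag{6.2}$$
with $C$ absolute. By (f), a noncyclotomic root that violates (3.3) has height at least $c(\log Q)^5/Q$. So there are only $O(Q/\log Q)$ such roots. Together with (6.1), this proves Theorem 2. ∎

### C. The flux $\phi=1/Q$

At this flux the roots of all bands were observed numerically to lie on the unit circle [2], and this was assumed in Ref. [5]. Appendix C gives a proof. Thus for large $Q$ and $E\ne0$ every root has modulus one, yet by (6.1) almost none of their arguments is a rational multiple of $\pi$.

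## APPENDIX A: DERIVATION OF THE BOUND (5.2)

Let $r$ be divisible by every positive integer up to $(\log6)/\eta$. Take $(\zeta,E)\in\mathcal B$ with $\zeta^r\ne1$. Then $\max_\theta\|M_k\|<e^{\eta k}$ for some $k$. For irrational flux this follows from (c). If $\zeta$ has order $Q'$, then (a) gives $|\operatorname{tr}M_{Q'}|\le6$. Hence $\max_\theta\|M_{jQ'}\|=O(j6^j)$, while $6<e^{\eta Q'}$.

The strict inequality persists in a neighborhood of $(\zeta,E)$. Also $\max_\theta\|M_k\|$ is submultiplicative in $k$, and is at most $7^k$ on $\mathcal B$. A finite covering therefore gives $|D_k|\le Ce^{\eta k}$ on the compact part of $\mathcal B$ where $|1-\zeta^r|\ge7^{-1/\eta}$. There $|g_k|\le2^{\eta k+1}Ce^{\eta k}$. On the rest of $\mathcal B$ we have $|g_k|\le7^{-k}7^k=1$. This proves (5.2).

## APPENDIX B: DERIVATION OF THE HEIGHT BOUND (6.2)

We first derive a product formula, by the difference-equation method for linearization coefficients [21]. Treat $q$ as an indeterminate, and put
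$$[n]=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad\{n\}=\frac{q^n+q^{-n}}2 .$$
If $n+m+k=2s$ is even and $s\ge n,m,k$, define
$$C_{nmk}=\frac{[s]!}{[s-n]!\,[s-m]!\,[s-k]!}.$$
Otherwise put $C_{nmk}=0$. These are $q$-multinomial coefficients, so they lie in $\mathbb Z[q^{\pm1}]$.

We claim that $[n+1]C_{n+1,m,k}+[n]C_{n-1,m,k}$ is symmetric in $n,m,k\ge0$. It vanishes unless $n+m+k=2s-1$ and the integers $a=s-n$, $b=s-m$, $c=s-k$ are nonnegative. In that case it equals $[s-1]!/([a]![b]![c]!)$ times
$$[a][s][b+c]+[b][c][s-a]=[s]\big(\{a\}[b][c]+[a]\{b\}[c]+[a][b]\{c\}\big)-\{s\}[a][b][c],$$
which is symmetric.

Now set $q=e^{i\pi P/Q}$ and restrict the indices to $0,\dots,Q-1$. Since $b_n=b_1[n]$ and $[Q]=0$, the matrix $J$ acts in the same way on each index of $C_{nmk}$. As a function of $n$, the sum $\sum_kC_{nmk}v_k$ therefore solves (2.2), and at $n=0$ it equals $v_m$. Hence
$$v_nv_m=\sum_{k=0}^{Q-1}C_{nmk}v_k.\tag{B1}$$
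The factorials in the denominators are nonzero, so the terms with $s\ge Q$ vanish. In particular $v_{Q-1}^2=1$.

By (B1), the $\mathbb Z[q]$-span of the $v_n$ is a ring that is finitely generated as a $\mathbb Z$-module. Thus the $v_n$, and then the $z_m$, are algebraic integers.

Put $\Pi_n=\prod_{j=1}^n|1-\zeta^j|$ and $\Lambda(\zeta)=\max_{n<Q}|\log\Pi_n|$. Then $|C_{nmk}|\le e^{4\Lambda}$. Taking $n=m$ in (B1), with $|v_n|$ maximal, gives $\max_n|v_n|\le Qe^{4\Lambda}$. Jensen's formula now gives
$$\sum_m\log^+|z_m|\le2\log Q+4\Lambda(\zeta).\tag{B2}$$
The same bound holds for each Galois conjugate. The average of the left side over conjugates is $\sum_mh(z_m)$, so it remains to average $\Lambda$ over the $P$ coprime to $Q$.

The function $\log\max(|2\sin\pi x|,2\sin(\pi/Q))$ has variation $O(\log Q)$ and integral $O(1/Q)$ on $[0,1]$. The Koksma and Erdős–Turán inequalities [22] give
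$$\Lambda\ll\log Q\,\Big(1+\sum_{l=1}^{Q-1}\frac1{l\,\|lP/Q\|}\Big).$$
Fix $l$ and put $g=\gcd(l,Q)$. As $P$ varies modulo $Q$, each nonzero multiple of $g/Q$ modulo one occurs as $lP/Q$ at most $g$ times. Thus $\sum_P\|lP/Q\|^{-1}\ll Q\log Q$. There are $\gg Q/\log Q$ values of $P$ coprime to $Q$, so the average of $\Lambda$ is $O((\log Q)^4)$. This proves (6.2).

## APPENDIX C: LOCATION OF THE ROOTS FOR $\phi=1/Q$

Put $\gamma=\pi/Q$. Since $b_{Q-n}=b_n$, we have $v_{Q-1-n}=\pm v_n$. So $\psi(\theta)=e^{-i(Q-1)\theta/2}\Psi(e^{i\theta})$ is real up to a constant factor. Equation (2.1) becomes
$$-2\cos(\theta+\tfrac\gamma2)\,\psi(\theta+\gamma)-2\cos(\theta-\tfrac\gamma2)\,\psi(\theta-\gamma)=E\psi(\theta).$$

Let $\theta_n=-\frac\pi2+(n+\frac12)\gamma$ for $0\le n<Q$. The vectors $(\psi(\theta_n))_n$ and $(\psi(\theta_n+\pi))_n$ solve (2.2) with eigenvalues $E$ and $-E$. Neither is zero, since $\deg\Psi<Q$.

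Suppose that $k$ mid-band energies lie above $E$. The off-diagonal entries of $J$ are negative, so by Sturm's oscillation theorem the two vectors have $Q-1-k$ and $k$ sign changes. This accounts for all the roots. They are simple and lie on the unit circle, with $Q-1-k$ on the right half and $k$ on the left half, as observed in Ref. [2].
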